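\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Sobolev estimate for the adjoint restriction operator]
{An elementary proof of the Sobolev estimate for the adjoint
restriction operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B10, 42B37}
\keywords{Restriction estimate, dispersive estimate, Strichartz estimate}

\begin{abstract}
Cho, Guo and Lee found the sharp $H^s$-$L^q_tL^r_x$ estimates for the
extension operator of a hypersurface with nonvanishing Gaussian
curvature. We give a short proof of their theorem, including the
critical regularity and the weak type endpoint. The only fact about
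oscillatory integrals which it needs is the decay of the Fourier
transform of the surface measure. The proof also yields the weak type
estimate at $q=2$, which their statement excludes.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ on the unit sphere $\Sph^d\subset\R^{d+1}$, with
surface measure $d\sigma$, let
\[
R^*\!f(z)=\int_{\Sph^d}e^{iz\cdot\omega}f(\omega)\,d\sigma(\omega),
\qquad z\in\R^{d+1}.
\]
According to the restriction conjecture, $R^*$ should map
$L^p(\Sph^d)$ to $L^q(\R^{d+1})$ whenever $q>2(d+1)/d$ and
$(d+2)/q\le d(1-1/p)$. The classical cases are $d=1$, due to Fefferman
and Stein \cite{fef} and Zygmund \cite{zy}, and $p=2$, due to Tomas
\cite{to} and Stein (see \cite{st}). In the latter case the range is
$q\ge 2(d+2)/d$.

Cho, Guo and Lee \cite{cgl} showed that one can go below the
Stein--Tomas exponent within the $L^2$ theory, at the price of some
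derivatives. Writing $\Hl^s$ for the $L^2$ Sobolev space on $\Sph^d$,
they determined exactly when
\begin{equation}\label{hs}
\|R^*\!f\|_{L^q(\R^{d+1})}\le C\|f\|_{\Hl^s}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{cgl}}]\label{sphere}
For $d\ge1$ and $q<2(d+2)/d$, the estimate \eqref{hs} is equivalent to
the two conditions
\[
q>\frac{2(d+1)}d,\qquad s\ge s_q:=\frac{d+2}q-\frac d2 .
\]
\end{thm}

\subsection*{\it Mixed norm estimates}
The positive part of Theorem \ref{sphere} comes from the main theorem
of \cite{cgl}, which concerns graphs. Given a real smooth function
$\phi$ and a smooth function $a$ supported in the unit ball of $\R^d$,
put
\[
Ef(x,t)=\int e^{i(x\cdot\xi+t\phi(\xi))}a(\xi)f(\xi)\,d\xi,
\qquad (x,t)\in\R^d\times\R,
\]
and let
\[
s_c=\frac dr+\frac2q-\frac d2 .
\]

\begin{thm}\label{main}
Let $d\ge 1$ and $2\le q,r<\infty$, and assume that the Hessian of
$\phi$ is invertible at each point of $\supp a$. If
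$d/r+1/q<d/2<d/r+2/q$, then
\begin{equation}\label{mixed}
\|Ef\|_{L^q_t(\R,\,L^r_x(\R^d))}\le C\|f\|_{H^s}
\quad\text{for every } s\ge s_c .
\end{equation}
If $d/r+1/q=d/2$, then
\begin{equation}\label{weak}
\|Ef\|_{L^{q,\infty}_t(\R,\,L^r_x(\R^d))}\le C\|f\|_{H^{s_c}} .
\end{equation}
\end{thm}

This is \cite[Theorem 1.2]{cgl}, except that \eqref{weak} is stated
there only for $q\ne2$. Our aim is to give a simple proof.

\subsection*{\it Earlier proofs}
The difficulty in Theorem \ref{main} is to sum the dyadic pieces of $f$
without loss at $s=s_c$. In \cite{cgl} this is done by orthogonality in
$x$. The phase is reduced to a normal form, and the kernel of $E$ is
expanded asymptotically. Once the leading oscillation is removed, the
dyadic pieces are shown to have essentially disjoint Fourier supports,
so that the Littlewood--Paley inequality applies. Each piece is then
bounded by the Strichartz estimate and a further kernel estimate.

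Goldberg and Stolyarov \cite{gs} found another approach, in the course
of proving more general results on derivatives of the Fourier
transform. Their method also handles mixed norms. It combines sharp
pointwise bounds for the kernel of a $T^*T$ operator which contains the
Sobolev weight with a weighted inequality of Stein--Weiss type.

For the Schr\"odinger group $e^{it\Delta}$, estimates of this kind are
familiar in scattering theory; see Nakanishi and Ozawa \cite{no} and
Killip, Masaki, Murphy and Visan \cite[Section 2]{kmmv}. There they
follow from Strichartz estimates in Lorentz spaces, Sobolev embedding,
and an exact formula for $e^{it\Delta}|x|^se^{-it\Delta}$. That formula
depends on the phase being quadratic.

\subsection*{\it The present proof}
We sum over disjoint intervals of time, and so need no orthogonality in
$x$. For $|t|\sim R^2$ we make a single sharp cut of $f^\vee$ at radius
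$R$. The inner part is bounded at each fixed time (Lemma \ref{decay})
and the outer part by a local $L^2$ estimate (Lemma \ref{local}). Two
geometric series then give \eqref{mixed}, while \eqref{weak} follows
from Lemma \ref{decay} alone. Besides the decay estimate \eqref{osc}
below, we use only Plancherel's theorem, the Riesz--Thorin theorem, and
the inequalities of H\"older, Young and Chebyshev. In particular,
asymptotic expansions, Littlewood--Paley theory, fractional integration
and the sharp Strichartz estimates play no part in the proof of
Theorem \ref{main}.

The devices themselves are known, and the point of this note is that
they suffice. For $e^{it\Delta}$, Lemma \ref{decay} is recorded in
\cite[Section 1]{kmmv}. We prove it by adapting the level set argument
of Chemin and Xu \cite{cx} for the Sobolev embedding (see also
\cite[Section 1.3]{bcd}). Lemma \ref{local} appears in
\cite[Section 3]{cgl} as a consequence of the Strichartz estimate, and
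the time scale $|t|\sim R^2$ is used there too. We prove the lemma
directly by the usual $TT^*$ argument (see \cite{kt}). The final
summation is modeled on the $K$-method of real interpolation
\cite{bl}, although no theorem from that theory is needed.

\subsubsection*{Application to Strichartz estimates}
Since the proof does not look at the form of the kernel, it applies to
other dispersive evolutions.

\begin{cor}\label{str}
Let $\mathcal L$ be a self-adjoint operator on $L^2(\R^d)$, and let $P$
be a spectral projection of $\mathcal L$ such that
$\|e^{it\mathcal L}Pg\|_\infty\le C|t|^{-d/2}\|g\|_1$ for $t\neq0$ and
$g\in L^1\cap L^2$. If $2\le q,r<\infty$ and $d/r+1/q<d/2<d/r+2/q$,
then
\[
\|e^{it\mathcal L}Pg\|_{L^q_t(\R,\,L^r_x(\R^d))}
\le C\||x|^{s_c}g\|_2,\qquad g\in L^2 .
\]
\end{cor}

Our conventions are
$\widehat g(\xi)=\int e^{-iy\cdot\xi}g(y)\,dy$ and
$\|f\|_{H^s}=\|(1+|y|^2)^{s/2}f^\vee\|_2$, where $f^\vee$ is the
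inverse Fourier transform. Constants implicit in $\lesssim$ depend only
on the dimension, the exponents and the operator under consideration.
Section 2 contains the two lemmas, and Section 3 the proof of
Theorem \ref{main}. Theorem \ref{sphere} and Corollary \ref{str} are
deduced in Section 4.

\section{Preliminaries}

For $g\in L^2(\R^d)$ and $R>0$ we write
\[
U(t)g=E\widehat g\,(\cdot,t),\qquad
g_{\le R}=g\chi_{\{|y|\le R\}},\qquad g_{>R}=g-g_{\le R},
\]
and we set
\[
\delta=\frac d2-\frac dr,\qquad\text{so that}\qquad s_c=\frac2q-\delta .
\]

\subsection*{\it Dispersive estimates}
We recall a classical fact \cite[Chapter VIII, \S3, Theorem 1]{st}. If
a measure $\mu$ has a smooth compactly supported density on a
hypersurface in $\R^{d+1}$ with nonvanishing Gaussian curvature, then
$|\widehat\mu(z)|\le C|z|^{-d/2}$. For the graph of $\phi$ over
a small neighborhood of $\supp a$, this gives
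\begin{equation}\label{osc}
\sup_x\Big|\int e^{i(x\cdot\xi+t\phi(\xi))}b(\xi)\,d\xi\Big|
\lesssim|t|^{-d/2}\qquad\text{for } b=a \text{ and } b=|a|^2 .
\end{equation}
Up to constant factors, $U(t)$ and $U(t)U(\tau)^*$ are the Fourier
multipliers with symbols $ae^{it\phi}$ and $|a|^2e^{i(t-\tau)\phi}$.
Plancherel's theorem and the kernel bounds \eqref{osc} therefore show
that
\begin{align}
\|U(t)g\|_2&\lesssim\|g\|_2,\label{energy}\\
\|U(t)g\|_\infty&\lesssim|t|^{-d/2}\|g\|_1,\label{disp}\\
\|U(t)U(\tau)^*g\|_\infty&\lesssim|t-\tau|^{-d/2}\|g\|_1.\label{disp2}
\end{align}
No other estimate for $U(t)$ will be used.

\subsection*{\it Decay for weighted data}
The first lemma says that the weight $|y|^\delta$ is enough for the
full rate of decay in $L^r$.

\begin{lem}\label{decay}
If $2<r<\infty$ and $t\ne0$, then
\[
\|U(t)g\|_r\lesssim|t|^{-\delta}\,\||y|^\delta g\|_2 .
\]
\end{lem}

\begin{proof}
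We may assume $\||y|^\delta g\|_2=1$. Since $d-2\delta=2d/r>0$, the
Cauchy--Schwarz inequality gives $\|g_{\le R}\|_1\lesssim R^{d/r}$. So,
by \eqref{disp}, for all $R>0$
\[
\|U(t)g_{\le R}\|_\infty\le BR^{d/r},\qquad\text{where } B=C|t|^{-d/2}.
\]
Given $\lambda>0$, choose $R$ so that $2BR^{d/r}=\lambda$. Then
$|U(t)g|>\lambda$ forces $|U(t)g_{>R}|>\lambda/2$. By Chebyshev's
inequality and \eqref{energy},
\[
|\{|U(t)g|>\lambda\}|\lesssim\lambda^{-2}\|g_{>R}\|_2^2
=\lambda^{-2}\int_{\{2B|y|^{d/r}>\lambda\}}|g(y)|^2\,dy .
\]
Multiply by $r\lambda^{r-1}$ and integrate in $\lambda$. As $r>2$ and
$d(r-2)/r=2\delta$,
\[
\|U(t)g\|_r^r\lesssim
\int|g(y)|^2\int_0^{2B|y|^{d/r}}\!\!\lambda^{r-3}\,d\lambda\,dy
\lesssim B^{r-2}\int|y|^{2\delta}|g(y)|^2\,dy=B^{r-2}.
\]
Finally, $B^{(r-2)/r}$ is a constant multiple of $|t|^{-\delta}$.
\end{proof}

\subsection*{\it Local in time estimate}
The second lemma requires no weight.

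\begin{lem}\label{local}
If $2\le q,r<\infty$ and $s_c>0$, then for all $T>0$
\[
\|U(t)g\|_{L^q_t((-T,T),\,L^r_x)}\lesssim T^{s_c/2}\|g\|_2 .
\]
\end{lem}

\begin{proof}
By \eqref{energy}, \eqref{disp2} and the Riesz--Thorin theorem,
$U(t)U(\tau)^*$ maps $L^{r'}$ to $L^r$ with norm
$\lesssim|t-\tau|^{-\delta}$. Let $F\in C_c^\infty(\R^d\times(-T,T))$,
and put $F_t=F(\cdot,t)$ and $h(t)=\|F_t\|_{r'}$. Then
\begin{align*}
\Big\|\int U(t)^*F_t\,dt\Big\|_2^2
&=\iint\langle U(t)U(\tau)^*F_\tau,F_t\rangle\,d\tau\,dt\\
&\lesssim\iint|t-\tau|^{-\delta}h(\tau)h(t)\,d\tau\,dt
\le\big\||t|^{-\delta}\big\|_{L^{q/2}(-2T,2T)}\|h\|_{q'}^2 .
\end{align*}
The last step is Young's inequality, which applies because $q/2\ge1$
and $2/q+2/q'=2$. Since $\delta<2/q$, the $L^{q/2}$ norm is finite and
equals $CT^{2/q-\delta}=CT^{s_c}$. The lemma follows by duality.
\end{proof}

\section{Proof of Theorem \ref{main}}

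Let $g=f^\vee$. Then $Ef(\cdot,t)=U(t)g$, and
$\||y|^{s_c}g\|_2\le\|f\|_{H^s}$ whenever $s\ge s_c\ge0$.

\subsubsection*{Proof of \eqref{mixed}}
The assumption on $q,r$ reads $1/q<\delta<2/q$. Equivalently,
\begin{equation}\label{range}
0<s_c<\delta ,
\end{equation}
and in particular $r>2$. We shall prove
\begin{equation}\label{goal}
\|U(t)g\|_{L^q_t(\R,\,L^r_x)}\lesssim\||y|^{s_c}g\|_2 .
\end{equation}

For $R\in2^{\mathbb Z}$ let $I_R=\{t:R^2\le|t|<4R^2\}$. The $L^q(I_R)$
norm of $|t|^{-\delta}$ is $CR^{2/q-2\delta}=CR^{s_c-\delta}$. Applying
Lemma \ref{decay} to $g_{\le R}$, and Lemma \ref{local} with $T=4R^2$
to $g_{>R}$, we obtain
\[
\|U(t)g\|_{L^q_t(I_R,\,L^r_x)}
\lesssim R^{s_c-\delta}\||y|^\delta g_{\le R}\|_2+R^{s_c}\|g_{>R}\|_2 .
\]
The sets $I_R$ partition $\R\setminus\{0\}$, and $\ell^2\subset\ell^q$
because $q\ge2$. Hence
\begin{align*}
\|U(t)g\|_{L^q_t(\R,\,L^r_x)}^2
&\le\sum_R\|U(t)g\|_{L^q_t(I_R,\,L^r_x)}^2\\
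&\lesssim\int\Big(|y|^{2\delta}\sum_{R\ge|y|}R^{2(s_c-\delta)}
+\sum_{R<|y|}R^{2s_c}\Big)|g(y)|^2\,dy .
\end{align*}
By \eqref{range} both geometric series converge for $y\neq0$, and the
expression in parentheses is at most $C|y|^{2s_c}$. This is
\eqref{goal}. \qed

\subsubsection*{Proof of the weak type estimate \eqref{weak}}
Now $\delta=1/q=s_c$, and $r>2$ because $\delta>0$. Lemma \ref{decay}
gives
\[
\|Ef(\cdot,t)\|_r\lesssim|t|^{-1/q}\|f\|_{H^{s_c}},\qquad t\ne0,
\]
and $|t|^{-1/q}$ belongs to $L^{q,\infty}(\R)$. \qed

\section{Consequences: Proofs of Theorem \ref{sphere} and
Corollary \ref{str}}

\subsubsection*{Proof of Theorem \ref{sphere}}
We spell out the standard localization and the two examples, as
indicated in \cite{cgl}. Recall that multiplication by a smooth
function is bounded on $\Hl^s$. Moreover, for functions supported in a
fixed compact subset of a chart, the $\Hl^s$ norm is equivalent to the
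$H^s$ norm in coordinates \cite[Chapter 4, \S3]{taylor}.

Suppose that $2(d+1)/d<q<2(d+2)/d$ and $s\ge s_q$. Take a smooth $\phi$
with $\phi(\xi)=\sqrt{1-|\xi|^2}$ for $|\xi|\le3/4$. After a partition
of unity and rotations, we may assume that $f$ is supported in the cap
\[
\Gamma=\{(\xi,\phi(\xi)):|\xi|<1/4\}.
\]
Let $f_0(\xi)=f(\xi,\phi(\xi))$ for $|\xi|<1/4$, and $f_0=0$ elsewhere.
Choose a smooth $a$ which is supported in $\{|\xi|\le1/2\}$ and equals
the surface element $(1-|\xi|^2)^{-1/2}$ for $|\xi|\le1/4$. Then
$R^*\!f=Ef_0$, and the Hessian of $\phi$ is negative definite on
$\supp a$. When $r=q$ we have $s_c=s_q$, so \eqref{hs} follows from
\eqref{mixed}.

Conversely, assume \eqref{hs}. The Bessel function asymptotics
\cite[Chapter VIII]{st} give, with $c_d\neq0$,
\[
R^*1(z)=c_d|z|^{-d/2}\cos(|z|-d\pi/4)+O(|z|^{-d/2-1}),
\qquad |z|\to\infty .
\]
Thus $R^*1\in L^q$ forces $q>2(d+1)/d$. Next, fix a nonzero smooth
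$\eta\ge0$ supported in $\{|\xi|<1/4\}$. For $\lambda\ge1$ let $f$ be
the function supported in $\Gamma$ with $f_0(\xi)=\eta(\lambda\xi)$.
Then $\|f\|_{\Hl^s}\lesssim\lambda^{\max(s,0)-d/2}$. If $|x|\le\lambda$
and $|t|\le\lambda^2$, then $|x\cdot\xi+t(\phi(\xi)-1)|\le1$ on
$\supp f_0$, and so $|R^*\!f(x,t)|\gtrsim\lambda^{-d}$. Now \eqref{hs}
yields
\[
\lambda^{-d+(d+2)/q}\lesssim\lambda^{\max(s,0)-d/2}
\qquad\text{for all }\lambda\ge1,
\]
that is, $s_q\le\max(s,0)$. Since $q<2(d+2)/d$, we have $s_q>0$, and
therefore $s\ge s_q$. \qed

\subsubsection*{Proof of Corollary \ref{str}}
The operators $U(t)=e^{it\mathcal L}P$ satisfy \eqref{energy} and
\eqref{disp}. They also satisfy \eqref{disp2}, because
$U(t)U(\tau)^*=U(t-\tau)$. The proof of \eqref{goal} used only these
three estimates. \qed

\end{document}
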